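\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Exact Periodicity of Minimizers of the One-Dimensional Ohta--Kawasaki Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional Ohta--Kawasaki energy, with Coulomb or screened repulsion, for any real-analytic potential that is bounded below. We prove that every global minimizer on a sufficiently long circle or interval is either constant or exactly periodic. There is no restriction on the interface width, the composition or the symmetry of the potential, and the length need not be commensurate with an optimal period. Our main tool is the least energy of a single cell as a function of its length. We show that analyticity forces this function to be convex near every optimal length, even when the optimal cell is degenerate. When the uniform state is not optimal, there are finitely many optimal periods, and the period of any minimizer on a domain of length $L$ lies within $O(1/L)$ of one of them. The optimal period is unique for generic potentials, but not for all.
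\end{abstract}

\maketitle

\section{Introduction}

\noindent Competition between short-range attraction and long-range repulsion often produces periodic patterns, but it is hard to prove that energy minimizers are exactly periodic. The standard model is the energy of Ohta and Kawasaki \cite{OK}, which in one dimension reads
\begin{equation}\label{E}
E[u]=\int_D\Big\{\frac{\ep^2}{2}(u')^2+W(u)+\frac{\gamma}{2}(u-m)\phi\Big\}\,dx,
\qquad -\phi''+\kappa^2\phi=u-m .
\end{equation}
Here $D$ is the circle $\T_L=\R/L\mathbb{Z}$, or the interval $(0,L)$ with $\phi'=0$ at the ends. For $\kappa=0$ the mean of $u$ is required to equal $m$. This is the model of a diblock copolymer melt, and also of a two-phase bar on an elastic foundation \cite{Mu,TZ}. For $\kappa>0$ the repulsion is screened, the mean of $u$ is free, and $m$ acts as an external field.

The crystallization conjecture for this energy, as recorded in \cite{KMN}, concerns the limit of large domains with all other parameters fixed. It asserts that minimizers are then constant or periodic, and that their period converges. Previous results on \eqref{E} are of three kinds. For \emph{thin interfaces}, periodicity was proved by M\"uller \cite{Mu} in the symmetric case, and by Ren and Wei \cite{RW} and Chen and Oshita \cite{CO} without symmetry. For \emph{sharp interfaces}, see \cite{GLL2,FL}, and the recent results of Reggiani \cite{Re1,Re2} in higher dimensions. Finally, there are results on the \emph{infinite line}. Giuliani, Lebowitz and Lieb \cite{GLL1} treat even potentials by reflection positivity. For $\kappa=0$, the theory of Leizarowitz and Mizel \cite{LM} provides a periodic state of least mean energy. These last results do not give exact periodicity on a finite domain whose length is not a multiple of the optimal period.

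Here we prove that minimizers of \eqref{E} on all sufficiently long domains are constant or exactly periodic, for all values of the parameters. Nothing is assumed about $W$ except that it is analytic and bounded below.

\subsection*{Motivation}
The field $v=-\phi'$ vanishes at certain points, which divide $D$ into \emph{cells}. Neighboring cells do not interact through the nonlocal term. Moreover, any cell can be repeated by reflection, with no change in the mean energy. Let $e(\ell)$ be the least value of \eqref{E} on an interval of length $\ell$. If a minimizer on $(0,L)$ has $n$ cells of lengths $s_1,\dots,s_n$, and if $e$ is convex, then
\begin{equation}\label{chain}
\min E\ \ge\ \sum_{i=1}^n e(s_i)\ \ge\ n\,e(L/n)\ \ge\ \min E .
\end{equation}
Equality throughout forces all cells to be mirror images of one another.

The difficulty lies in the convexity. For thin interfaces $e$ can be computed asymptotically. In general it is the value of a nonconvex problem whose minimizers may be degenerate or nonunique. A comparison with the least mean energy $\la=\inf_\ell e(\ell)/\ell$ shows only that the cells are nearly optimal, and it does not exclude a slow modulation of the pattern.

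Our first observation is that on a long domain, convexity is needed only near an optimal length $\ell_*$. There the function $e(\ell)-\la\ell$ is nonnegative and of order $(\ell-\ell_*)^2$. Such a function can fail to be convex near $\ell_*$ only by oscillating. Our second observation is that it cannot oscillate when $W$ is analytic.

\subsection*{Methods.}
Cutting at zeros of the field and reflecting is the method of \cite{Mu,CO,GLL2}. We combine it with the exchange of arcs in a phase plane, a technique developed for second-order Lagrangians in \cite{LM,MPT,MZ,Pe}. For $\kappa=0$, the existence and the shape of optimal periodic states are essentially known from those works. We include proofs, because our hypotheses are different and we also allow $\kappa>0$. Generic uniqueness follows an idea of Ma\~n\'e \cite{Ma}; see also \cite{MZ}. The new steps are the finiteness of the set of optimal cells and the local convexity of $e$. They rest on the curve selection lemma \cite{Lo} and on the o-minimality of the real field with restricted analytic functions \cite{DM}.

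\subsection*{Results.}
Let $\la_0$ be the least mean energy of a constant state. If $\la=\la_0$, a constant is a minimizer for every $L$, and any other minimizer is periodic. If $\la<\la_0$, there are finitely many optimal cells, and for large $L$ every minimizer is a single cell repeated by reflection (Theorems \ref{finite} and \ref{main}). The number of cells is one of the two admissible integers adjacent to $L/\ell_*$, for some optimal length $\ell_*$. This proves the first assertion of the conjecture in one dimension. The same conclusion holds on cylinders of small cross-section in any dimension (Corollary \ref{cyl}).

The second assertion, convergence of the period, turns out to be equivalent to uniqueness of the optimal length. It is true for generic $W$ (Theorem \ref{generic}) and false for some analytic $W$ (Example \ref{two}). We do not decide whether the optimal length is unique for the particular potential $\frac14(1-u^2)^2$ at every value of the parameters.

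The paper is arranged as follows. In Section 2 we write the energy in local form and bound the lengths of efficient cells. In Section 3 we construct the optimal cells and show that they are finite in number. Section 4 contains the convexity theorem and the main result. In Section 5 we discuss the shape and the period of the selected pattern, and we end with two examples.

\section{Local Formulation and A Priori Bounds}

Throughout, $\ep,\gamma>0$, $\kappa\ge0$ and $m\in\R$ are fixed, and
\begin{equation}\label{hyp}
W:\R\to\R\ \text{ is real analytic and bounded below.}
\end{equation}
After adding a constant we may assume that $W\ge0$. For $\kappa>0$ put $Q(r)=\gamma r^2/(2\kappa^2)$. For $\kappa=0$ put $Q(0)=0$ and $Q(r)=\infty$ otherwise. For a pair $z=(u,v)$ of $H^1$ functions on an interval or circle $J$, let
\begin{equation}\label{I}
I(z;J)=\int_J\Big\{\frac{\ep^2}{2}(u')^2+W(u)+\frac{\gamma}{2}v^2+Q(u-m-v')\Big\}\,dx .
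\end{equation}
We omit $J$ when it is clear. For an interval $J$, we denote by $X(J)$ the set of pairs such that $v$ vanishes at both ends.

We claim that $E[u]$ is the minimum of $I(u,v)$ over all $v$ that are periodic, respectively vanish at the ends, and that the minimum is attained only at $v=-\phi'$. For this $v$ we have $u-m-v'=\kappa^2\phi$, and an integration by parts gives $I=E[u]$. If $\kappa>0$, then $I$ is strictly convex in $v$, and its first variation $\gamma\int(v\eta-\phi\eta')\,dx$ vanishes. If $\kappa=0$, finiteness of $I$ means that $v'=u-m$. This enforces the constraint on the mean of $u$. It determines $v$ on an interval, and on a circle it determines $v$ up to a constant, the best choice of which gives $v$ mean zero.

The integrand in \eqref{I} is invariant under the \emph{reflection}
\[
(u(x),v(x))\mapsto(u(2x_0-x),-v(2x_0-x)).
\]
Adding a constant to $v$ affects only the term $\gamma v^2/2$. Also, $I$ controls the $L^2$ norms of $u'$, $v$ and $r=u-m-v'$. Testing $u-m=r+v'$ against bump functions controls local averages of $u-m$. The Poincar\'e inequality then yields
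\begin{equation}\label{coer}
\|u-m\|_{H^1(J)}+\|v\|_{H^1(J)}+\sup_J|u-m|\le C\sqrt{I(z;J)},
\end{equation}
where $C$ depends only on $\ep,\gamma,\kappa$ and a lower bound for $|J|$.

\begin{prop}\label{EL}
The functional $I$ attains its minimum on $X(0,L)$ and on $\T_L$. If $\kappa=0$, let the additive constant in $\phi$ be suitably chosen. Then every minimizer satisfies
\begin{equation}\label{ode}
\ep^2u''=W'(u)+\gamma\phi,\qquad v'=u-m-\kappa^2\phi,\qquad \phi'=-v,
\end{equation}
and in the case of an interval $u'=0$ at both ends. Every minimizer is analytic. Either $u$ is constant and $v\equiv0$, or $v$ has finitely many zeros. A solution of \eqref{ode} with $u'(x_0)=v(x_0)=0$ is invariant under the reflection about $x_0$.
\end{prop}

\begin{proof}
Existence follows from \eqref{coer} by the direct method. Varying $u$ in \eqref{E} gives the first equation and the natural boundary conditions. When $\kappa=0$ the Lagrange multiplier is absorbed into $\phi$. The other two equations restate the definitions of $\phi$ and $v$.

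We regard \eqref{ode} as an autonomous analytic system for $Y=(u,u',v,\phi)$. Its solutions are analytic and extend beyond the endpoints, so the zeros of $v$ are finite in number unless $v\equiv0$. In the latter case $\phi$ and $u=m+\kappa^2\phi$ are constant. Finally, the reflection maps solutions to solutions, with $\phi$ transforming like $u$. It preserves $Y(x_0)$ if $u'(x_0)=v(x_0)=0$.
\end{proof}

We now define
\begin{equation}\label{defs}
e(\ell)=\min_{X(0,\ell)}I,\qquad
\la=\inf_{\ell>0}\frac{e(\ell)}{\ell},\qquad
\la_0=\min_{c\in\R}\{W(c)+Q(c-m)\}.
\end{equation}
Constant states show that $e(\ell)\le\la_0\ell$, so $0\le\la\le\la_0$. We call $I(z;J)-\la|J|$ the \emph{excess} of $z$ on $J$. It is additive over subintervals and nonnegative on $X(J)$. A \emph{cell} is an element of $X(J)$ with $v\ne0$ in the interior of $J$. It is \emph{positive} if $v>0$ there, which can always be arranged by a reflection.

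A minimizer is \emph{simply periodic with $n$ cells} if it is obtained from one cell of length $L/n$ by repeated reflection about the endpoints. Continuing the reflections along $\R$, we obtain a function $v$ of minimal period $2L/n$. Since $u$ determines $v$, this is also the minimal period of $u$.

To bound the lengths of cells, we use the fact that there are constants $\beta\in\R$ and $K>0$ with
\begin{equation}\label{key}
W(u)+Q(u-m-p)\ge\la_0+\beta p-K(u-m)p\qquad\text{for all }u,p\in\R .
\end{equation}
For $\kappa>0$, expand the square and take $\beta=0$, $K=\gamma/\kappa^2$. For $\kappa=0$, only $p=u-m$ matters. We take $\beta=W'(m)$, and use Taylor's formula for $|p|\le1$ and $W\ge0$ for $|p|\ge1$.

\begin{prop}\label{length}
(i) We have $e(\ell)=\la_0\ell$ for $\ell\le\ell_-:=\pi\ep/\sqrt{2K}$.

(ii) Suppose that $\la_0-\la\ge c_0>0$. There are $\tau,\delta>0$, depending only on $\ep,\gamma,K,c_0$, such that every cell on $(0,\ell)$ satisfies
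\begin{equation}\label{long}
I(z)\ge(\la+\delta)\ell-K\tau\,|u(\ell)-u(0)| .
\end{equation}
Hence there is $\ell_+<\infty$ such that every cell with $I(z)\le(\la+\delta/2)\ell$ has length $\ell\le\ell_+$.
\end{prop}

\begin{proof}
(i) For a minimizer, \eqref{ode} gives $-v''+\kappa^2v=-u'$, and hence $\|v\|_2\le(\ell/\pi)^2\|u'\|_2$. We insert \eqref{key} with $p=v'$ and integrate by parts:
\[
I(z)\ge\la_0\ell+\frac{\ep^2}{2}\|u'\|_2^2+K\int_0^\ell u'v\,dx
\ge\la_0\ell+\Big(\frac{\ep^2}{2}-\frac{K\ell^2}{\pi^2}\Big)\|u'\|_2^2 .
\]

(ii) We may assume that the cell is positive. Let $A=\{v>\tau\}$ and $B=(0,\ell)\setminus A$. On each component $J$ of $A$, the pair $(u,v-\tau)$ belongs to $X(J)$, and $v^2\ge(v-\tau)^2+\tau^2$. Therefore
\[
I(z;A)\ge(\la+\gamma\tau^2/2)\,|A| .
\]
Next let $w=\min(v,\tau)-\tau$. Then $|w|\le\tau$, $w=0$ on $A$, $w'=v'$ a.e.\ on $B$, and $w(0)=w(\ell)=-\tau$. Thus $\int_Bv'\,dx=0$, and
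\[
-\int_B(u-m)v'\,dx=\int_Bu'w\,dx+\tau\,(u(\ell)-u(0)).
\]
By \eqref{key} and Young's inequality,
\[
I(z;B)\ge\Big(\la_0-\frac{K^2\tau^2}{2\ep^2}\Big)|B|-K\tau\,|u(\ell)-u(0)| .
\]
We obtain \eqref{long} with $\tau=\ep\sqrt{c_0}/K$ and $\delta=\frac12\min(c_0,\gamma\tau^2)$. If $\ell\ge1$ and $I(z)\le(\la+\delta/2)\ell$, then \eqref{long} and \eqref{coer} give $\delta\ell/2\le C\sqrt{\ell}$, which bounds $\ell$.
\end{proof}

\begin{prop}\label{compact}
Let $z_k\in X(0,\ell_k)$ solve \eqref{ode}, with $\ell_k\to\ell\in(0,\infty)$ and $I(z_k)$ bounded. Along a subsequence, $Y_k(0)$ converges to the initial value of a solution $Y$ that exists on $[0,\ell]$. The corresponding pair $z$ belongs to $X(0,\ell)$, and $I(z_k)\to I(z)$.
\end{prop}

\begin{proof}
By \eqref{coer}, the pairs $z_k$ are bounded in $H^1$ and hence uniformly. So $\phi_k'$ is bounded. Testing the first equation in \eqref{ode} against a fixed bump function bounds a weighted average of $\phi_k$. It follows that $\phi_k$, $u_k''$ and $u_k'$ are uniformly bounded. Thus the trajectories $Y_k([0,\ell_k])$ lie in one compact set. The assertions now follow from continuous dependence on initial values.
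\end{proof}

By continuous dependence, the convergence in Proposition \ref{compact} holds with all derivatives on every compact interval on which $Y$ exists.

\section{Ground States via Reflection}

A \emph{ground cell} is a positive cell on an interval $(0,\ell)$ whose excess is zero. It is a minimizer on $X(0,\ell)$. By Proposition \ref{EL}, repeated reflection extends it to a $2\ell$-periodic solution of \eqref{ode} on $\R$. We first show that there are no other nonconstant states of zero excess.

\begin{prop}\label{rigid}
If $z\in X(0,L)$ has zero excess, then either $u$ is constant and $v\equiv0$, or $z$ is obtained from one ground cell by repeated reflection.
\end{prop}

\begin{proof}
The pair $z$ is a minimizer. If $v\not\equiv0$, the zeros of $v$ divide $z$ into finitely many cells. Their excesses are nonnegative and add up to zero, so each cell is itself a minimizer. Hence $u'=0$ at every zero of $v$. By Proposition \ref{EL}, each cell is the mirror image of the preceding one.
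\end{proof}

\begin{prop}\label{ground}
Suppose that $\la<\la_0$.

(i) Let $z_k$ be positive cells on $(0,\ell_k)$ that solve \eqref{ode}, with $\ell_k\ge\ell_-$ and $I(z_k)/\ell_k\to\la$. Then a subsequence converges to a ground cell, in the sense of Proposition \ref{compact}.

(ii) Ground cells exist, and their lengths exceed $\ell_-$.

(iii) In a ground cell, $u'$ and $v'$ have no common zero. In particular $v'(0)>0>v'(\ell)$.
\end{prop}

\begin{proof}
(i) The lengths are bounded by Proposition \ref{length}(ii). Proposition \ref{compact} gives a limit with zero excess and $v\ge0$. It is not a constant state, because $\la<\la_0$. Since a reflection changes the sign of $v$, Proposition \ref{rigid} shows that the limit consists of a single ground cell.

(ii) Choose $L_k$ with $e(L_k)/L_k\to\la$. For large $k$ the corresponding minimizers are not constant, and each contains a cell whose mean energy is at most $e(L_k)/L_k<\la_0$. Such a cell is longer than $\ell_-$ by Proposition \ref{length}(i), and the same argument applies to any ground cell. Existence now follows from (i).

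(iii) Differentiation shows that
\[
H=-\frac{\ep^2}{2}(u')^2+W(u)+\frac{\gamma}{2}\kappa^2\phi^2+\gamma\phi v'+\frac{\gamma}{2}v^2
\]
is a first integral of \eqref{ode}. For the given ground cell, let
\[
A_1=\int_0^\ell\frac{\ep^2}{2}(u')^2dx,\quad
A_2=\int_0^\ell\Big\{W(u)+\frac{\gamma}{2}\kappa^2\phi^2\Big\}dx,\quad
A_3=\int_0^\ell\frac{\gamma}{2}v^2dx .
\]
The stretched pair $(u(x/s),s\,v(x/s))\in X(0,s\ell)$ has excess
\begin{equation}\label{stretch}
g(s)=s^{-1}A_1+sA_2+s^3A_3-\la s\ell .
\end{equation}
Since $g\ge0$ and $g(1)=0$, we have $g'(1)=0$. Using $\int\phi v'\,dx=\int v^2\,dx$, we find
\[
H\ell=-A_1+A_2+3A_3=\la\ell .
\]
At a point where $u'=v'=0$ we would have $u-m=\kappa^2\phi$, and hence $\la=H\ge W(u)+Q(u-m)\ge\la_0$. This is a contradiction. The last assertion follows because $u'$ vanishes at the endpoints.
\end{proof}

\begin{prop}\label{cross}
Let $z_1,z_2$ be ground cells, extended periodically. If $z_1(x_1)=z_2(x_2)$ for some $x_1,x_2$, then the two ground cells coincide.
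\end{prop}

\begin{proof}
Choose zeros $a_i<x_i<b_i$ of $v_i$. Form one pair by following $z_1$ on $[a_1,x_1]$ and then $z_2$ on $[x_2,b_2]$. Form a second pair from the two remaining pieces. Each new pair belongs to the space $X$ of its interval, and their excesses add up to zero. Hence both are minimizers, and so they are analytic. It follows that $z_1(x_1+\cdot)=z_2(x_2+\cdot)$.
\end{proof}

We next describe ground cells by finitely many parameters. Consider the solution of \eqref{ode} with $Y(0)=(a,0,0,b)$. Let $\mathcal O\subset\R^3$ be the open set of triples $(\ell,a,b)$, with $\ell>0$, for which this solution exists on $[0,\ell]$. The functions
\begin{equation}\label{VI}
\mathcal V(\ell,a,b)=v(\ell),\qquad \mathcal I(\ell,a,b)=I(z;(0,\ell))
\end{equation}
are real analytic on $\mathcal O$, by analytic dependence on initial values. Note that $Q(u-m-v')=\gamma\kappa^2\phi^2/2$ along solutions, also when $\kappa=0$. Every minimizer on $X(0,\ell)$ corresponds to exactly one point of $\mathcal O$.

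\begin{thm}\label{finite}
If $\la<\la_0$, there are only finitely many ground cells.
\end{thm}

\begin{proof}
Let $Z\subset\mathcal O$ be the set of triples corresponding to ground cells. It is compact by Proposition \ref{ground}(i). The coordinate $a=u(0)$ is injective on $Z$ by Proposition \ref{cross}. Near each of its points, $Z$ is the analytic set
\begin{equation}\label{Z}
\mathcal V=0,\qquad \mathcal I=\la\ell .
\end{equation}
Indeed, a nearby solution of \eqref{Z} has zero excess, and it has $v>0$ in $(0,\ell)$ by Proposition \ref{ground}(iii).

Suppose that $Z$ is infinite. Among its accumulation points, choose the point $p$ with the largest value of $a$. The curve selection lemma \cite{Lo} provides a real-analytic arc $c:(-\eta,\eta)\to\R^3$ with $c(0)=p$ and $c(t)\in Z\setminus\{p\}$ for $t>0$. By analyticity, \eqref{Z} holds along the arc for small negative $t$ as well. Since $a$ is injective on $Z$, it is not constant along the arc. After an analytic change of parameter,
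\[
a(c(t))=a(p)\pm t^k\qquad\text{for some }k\ge1 .
\]
If $k$ is even, injectivity gives $c(t)=c(-t)$, so that $c(t)=\tilde c(t^2)$ with $\tilde c$ analytic. The arc $\tilde c$ satisfies \eqref{Z} for small positive values of its parameter, and hence for all small values. Its exponent is $k/2$. Repeating this step, we may assume that $k$ is odd. Then the arc passes through accumulation points of $Z$ with $a>a(p)$, contrary to the choice of $p$.
\end{proof}

\section{Convexity and Periodicity}

When $\la<\la_0$, we denote by $\ell_1<\dots<\ell_r$ the lengths of the ground cells and call them the \emph{optimal lengths}. Put
\[
f(\ell)=e(\ell)-\la\ell\ge0 .
\]
By Proposition \ref{rigid}, the zeros of $f$ are the integer multiples of the $\ell_j$. In particular they are isolated. Since \eqref{stretch} is smooth and has a minimum at $s=1$, we also have
\begin{equation}\label{quad}
0\le f(\ell)\le C(\ell-\ell_j)^2\qquad\text{for $\ell$ near $\ell_j$.}
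\end{equation}

We need the following facts; see \cite[Sections 2 and 4]{DM}. Start from the semialgebraic sets and the graphs of analytic functions restricted to closed boxes in their domains. Call a set \emph{definable} if it is obtained from these by finitely many unions, complements, products and projections. Then every definable subset of $\R$ is a finite union of points and intervals. Moreover, a function of one variable with definable graph is $C^2$ outside a finite set, and its derivatives are definable.

\begin{thm}\label{convex}
If $\la<\la_0$, then $e$ is strictly convex in a neighborhood of each optimal length.
\end{thm}

\begin{proof}
Let $N\subset(0,\infty)$ be a compact interval with $\ell_j$ in its interior. By Proposition \ref{compact}, the triples corresponding to minimizers on $X(0,\ell)$, $\ell\in N$, lie in a compact subset of $\mathcal O$. Cover this subset by a finite union $\mathcal B$ of closed boxes contained in $\mathcal O$. Every triple with $\mathcal V=0$ defines an element of $X(0,\ell)$. Therefore
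\[
e(\ell)=\min\{\mathcal I(\ell,a,b):\ (\ell,a,b)\in\mathcal B,\ \mathcal V(\ell,a,b)=0\},\qquad \ell\in N .
\]
This formula shows that $f|_N$ is definable. Hence, for some $\eta>0$, the function $f$ is positive and $C^2$ on $(\ell_j,\ell_j+\eta)$, and either $f''>0$ throughout this interval or $f''\le0$ throughout.

In the second case $f$ is concave on $[\ell_j,\ell_j+\eta)$, so $f(\ell_j+t)/t$ is nonincreasing in $t$. By \eqref{quad} this quotient tends to zero as $t\searrow0$. Then $f\le0$ on the interval, which is false. Thus $f''>0$ just to the right of $\ell_j$, and likewise just to the left. By \eqref{quad}, $f$ is differentiable at $\ell_j$. So $f$, and with it $e$, is strictly convex near $\ell_j$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $D=\T_L$ or $D=(0,L)$.

(i) If $\la=\la_0$, then for every $L$ some constant minimizes $E$, and every nonconstant minimizer is simply periodic.

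(ii) If $\la<\la_0$, there are $L_0$ and $C$ such that, for $L\ge L_0$, every minimizer of $E$ is simply periodic. For some $j$, its number $n$ of cells satisfies
\begin{equation}\label{quant}
|n-L/\ell_j|<1\ \text{ on the interval},\qquad
n\text{ is even and }|n-L/\ell_j|<2\ \text{ on the circle}.
\end{equation}
Its minimal period $P=2L/n$ and its energy satisfy
\begin{equation}\label{rate}
|P-2\ell_j|\le C/L,\qquad 0\le\min E-\la L\le C/L .
\end{equation}
As $L\to\infty$, its positive cell approaches the finite set of ground cells, with all derivatives.
\end{thm}

\begin{proof}
On the circle, $v=-\phi'$ has a zero, and cutting there produces an element of $X(0,L)$. So $\min E\ge\la L$ on both domains. If $\la=\la_0$, a constant attains this bound, every minimizer has zero excess, and (i) follows from Proposition \ref{rigid}. Suppose from now on that $\la<\la_0$.

\emph{Step 1: the excess is small.} Call a positive integer $k$ admissible if $D$ is an interval, or if $D$ is a circle and $k$ is even. Repeated reflection of a minimizer on $X(0,L/k)$ gives
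\begin{equation}\label{upper}
\min E\le k\,e(L/k)=\la L+k\,f(L/k)\qquad\text{for every admissible }k .
\end{equation}
Choosing $k$ within distance $2$ of $L/\ell_1$ and using \eqref{quad}, we obtain the energy bound in \eqref{rate}.

For large $L$, a minimizer $z$ is therefore not constant. It consists of finitely many cells, of lengths $s_1,\dots,s_n$, and each of them has excess at most $C/L$. At least one cell is longer than $\ell_-$, since otherwise Proposition \ref{length}(i) would give $I(z)\ge\la_0L$. We extend $z$ to a solution of \eqref{ode} on $\R$, periodically in the case of the circle and by reflection in the case of the interval. The cells of the extension are copies or mirror images of the original ones.

\emph{Step 2: all cells are close to one optimal length.} Choose $\eta>0$ so small that the intervals $N_j=[\ell_j-\eta,\ell_j+\eta]$ are disjoint and contained in $(\ell_-,\infty)$, and that $e$ is strictly convex on each of them. We claim that the following holds for all large $L$. If a cell of a minimizer is longer than $\ell_-$, then its endpoints are simple zeros of $v$, and its length and the lengths of its two neighbors all belong to the same $N_j$.

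Otherwise there are counterexamples along a sequence $L_k\to\infty$. After translating and reflecting the extended solutions, we may assume that the cells in question are positive and begin at $0$. Their mean energies tend to $\la$ by Step 1. By Proposition \ref{ground}(i), a subsequence converges to a ground cell, of length $\ell_j$ say. The solution determined by this ground cell exists on all of $\R$, so the extended solutions converge to it in $C^1_{\rm loc}(\R)$. The limiting field vanishes exactly at the multiples of $\ell_j$, and these zeros are simple by Proposition \ref{ground}(iii). Hence, for large $k$, the field $v_k$ has exactly four zeros in $[-\frac32\ell_j,\frac52\ell_j]$. They are simple and converge to $-\ell_j$, $0$, $\ell_j$, $2\ell_j$. This contradiction proves the claim.

The neighbors are again longer than $\ell_-$, so the claim applies to them in turn. Starting from the cell found in Step 1, we conclude that all $s_i$ lie in one interval $N_j$, and that all zeros of $v$ are simple. In particular, $n$ is admissible.

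\emph{Step 3: exact periodicity.} Let $J_i$ be the interval occupied by the $i$th cell. Jensen's inequality on $N_j$ and \eqref{upper} give
\[
\min E=\sum_{i=1}^nI(z;J_i)\ge\sum_{i=1}^ne(s_i)\ge n\,e(L/n)\ge\min E .
\]
So equality holds throughout, and each cell is a minimizer on $X(J_i)$. By Proposition \ref{EL}, $u'=0$ at every zero of $v$, and $z$ is invariant under the reflection about each zero. Thus $z$ is simply periodic.

\emph{Step 4: the number of cells.} The function $G(t)=t\,f(L/t)$ is strictly convex on the interval $\{t:L/t\in N_j\}$. It is nonnegative and vanishes at $t_*=L/\ell_j$, so it increases strictly as $t$ moves away from $t_*$. By Step 3 and \eqref{upper}, $G(n)\le G(k)$ for every admissible $k$. Hence the closed interval with endpoints $n$ and $t_*$ contains no admissible integer other than $n$. This is \eqref{quant}, and the bound on $P$ follows. The last assertion is a consequence of Proposition \ref{ground}(i).
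\end{proof}

\begin{rem}
The proof uses no information about the second variation of a ground cell, and several ground cells may coexist. On the other hand, it gives no value for $L_0$.
\end{rem}

\section{The Selected Pattern}

In this section we describe the minimizers further. For Coulomb repulsion, the pattern is the expected one, with one layer of each phase in every period.

\begin{prop}\label{layer}
Let $\kappa=0$ and $\la<\la_0$. For large $L$, every minimizer is such that $u-m$ has exactly two zeros in each period, and both are simple.
\end{prop}

\begin{proof}
Here $u-m=v'$ and $u'=v''$. By Proposition \ref{ground}(iii), the critical points of $v$ in a ground cell are nondegenerate and lie in the interior. In view of the last assertion of Theorem \ref{main}, it suffices to show that there is only one.

Suppose there are more. They divide the cell into arcs on which $v$ is strictly monotone. Among the arcs other than the first and the last, choose one on which the range $[c_1,c_2]$ of $v$ is shortest. On each of the two adjacent arcs, the range of $v$ contains $[c_1,c_2]$. On these two arcs $v'$ has the same sign and is a continuous function of $v$. On one of them it vanishes at $v=c_1$, and on the other at $v=c_2$. Hence there are interior points $x_1<x_2$ with $v(x_1)=v(x_2)$ and $v'(x_1)=v'(x_2)$, that is, $z(x_1)=z(x_2)$.

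Removing $[x_1,x_2]$ leaves an element of $X$, whose excess is nonnegative. The removed piece is a closed loop on which $v>0$. Subtracting $\min v$ from $v$ lowers its energy strictly, and cutting the loop at a minimum point then gives another element of $X$. So the removed piece has positive excess. This is impossible, since the total excess is zero.
\end{proof}

We turn to the convergence of the period. Suppose that $\la<\la_0$. If there is only one optimal length, \eqref{rate} shows that $P\to2\ell_1$ as $L\to\infty$. Conversely, whenever $L$ is a multiple of $2\ell_j$, a repeated ground cell is a minimizer with period $2\ell_j$. Thus \emph{the period converges if and only if the optimal length is unique}.

To show that this is the typical situation, we perturb $W$. For a summable sequence $\alpha=(\alpha_k)_{k\ge1}$, the potential
\[
W_\alpha(u)=W(u)+\sum_{k\ge1}\alpha_k\tanh^k u
\]
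again satisfies \eqref{hyp}.

\begin{thm}\label{generic}
For all $\alpha$ in a dense $G_\delta$ subset of $l^1$, one of the following holds for the potential $W_\alpha$. Either a single constant is the only minimizer for every $L$, or $\la<\la_0$ and there is exactly one ground cell. In the second case, the period of the minimizers converges as $L\to\infty$.
\end{thm}

\begin{proof}
The number $\la(\alpha)$ is an infimum of affine functions of $\alpha$ with Lipschitz constant at most one. So it is concave and Lipschitz. By Mazur's theorem, a continuous concave function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set \cite[Theorem 1.20]{Ph}. Fix $\alpha$ in this set.

The mean energy of any state of zero excess is an affine function of $\alpha$ that touches $\la$ from above. Hence the mean of $\tanh^ku$ in such a state equals $\partial\la/\partial\alpha_k$. By the Weierstrass approximation theorem, $u$ has the same distribution in all states of zero excess. In particular it has the same range $[u_-,u_+]$. If $\la=\la_0$, this range is a single point, and the first alternative holds.

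Let $\la<\la_0$, and let $z_1,z_2$ be ground cells, labeled so that $\max v_1\le\max v_2$. Both curves $x\mapsto z_i(x)$ lie in the rectangle $[u_-,u_+]\times[0,\max v_2]$. The first joins the sides $u=u_-$ and $u=u_+$, and the second joins the other two sides. So the curves meet, and Proposition \ref{cross} gives $z_1=z_2$.
\end{proof}

Theorem \ref{main} also applies to thin cylinders in any dimension; compare \cite{MS} for sharp interfaces. Let $\omega$ be a flat torus, or a bounded connected Lipschitz domain with Neumann conditions. Let $\mu$ be the first positive eigenvalue of $-\Delta$ on $\omega$. On $D\times\omega$ we define $E$ as in \eqref{E}, with $|\nabla u|^2$ and $\Delta\phi$ in place of $(u')^2$ and $\phi''$.

\begin{cor}\label{cyl}
Assume \eqref{hyp}. Suppose that $W''\ge-\Theta$, and that $\ep^2s+\gamma/(s+\kappa^2)>\Theta$ for all $s\ge\mu$. Then every minimizer on $D\times\omega$ depends only on the axial variable. Hence it is constant or simply periodic when $L$ is large.
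\end{cor}

\begin{proof}
Write $u=\bar u+w$, where $\bar u$ is the average over $\omega$. Expand $w$ in orthonormal eigenfunctions of $-\Delta$ on $D\times\omega$, with coefficients $w_i$ and eigenvalues $s_i\ge\mu$. The quadratic terms in $E$ split orthogonally, and $W(u)\ge W(\bar u)+W'(\bar u)w-\Theta w^2/2$. Therefore
\[
E[u]\ge E[\bar u]+\frac12\sum_i\Big(\ep^2s_i+\frac{\gamma}{s_i+\kappa^2}-\Theta\Big)w_i^2 ,
\]
and a minimizer has $w=0$.
\end{proof}

\begin{ex}\label{quartic}\rm
Let $\kappa=0$ and $W(u)=\frac14(1-u^2)^2$. For every $\ep,\gamma>0$ and every $m$, the minimizers on long domains are constant or simply periodic. By Corollary \ref{cyl}, the same is true on cylinders with $\ep^2\mu\ge1$. For $u=m+a\cos kx$ with $k^4=\gamma/\ep^2$, the mean energy is
\[
W(m)+\frac{a^2}{4}\big(2\ep\sqrt\gamma+3m^2-1\big)+O(a^3).
\]
So the periodic alternative holds, in particular, whenever $3m^2+2\ep\sqrt\gamma<1$.
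\end{ex}

\begin{ex}\label{two}\rm
We construct an even analytic potential with two optimal lengths. Let $\kappa=m=0$ and $\ep=\gamma=1$. Fix an even smooth function $V\ge1$ on $[-1,1]$ with $V''(0)<-2$. For large $M$, extend $V$ to an even smooth function $\tilde V$ that is constant outside a bounded interval and satisfies
\[
1\le\tilde V\le2M,\qquad \tilde V\ge M\ \text{ for }2\le|u|\le3,\qquad \tilde V(\pm4)=1 .
\]
Let $\psi$ be an even smooth function of compact support with $0\le\psi\le1$, $\psi=0$ on $[-3,3]$ and $\psi(\pm4)=1$. For $0\le t\le T:=M^{2/5}$, let $W_t$ be the convolution of $\tilde V-t\psi$ with a Gaussian. We take the Gaussian so narrow that the change in the $C^2$ norm is below a small constant independent of $M$ and $t$. Then $W_t$ is analytic, $-T\le W_t\le2M$, and
\[
W_0\ge0,\qquad W_t\ge0\ \text{ on }[-3,3],\qquad W_t\ge M/2\ \text{ for }2\le|u|\le3,\qquad W_T(\pm4)\le2-T .
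\]

Below, constants do not depend on $M$ or $t$. We have $\la_0\le C$, and the test function $a\cos x$ with a fixed small $a$ gives $\la_0-\la\ge c_0>0$. Inequality \eqref{key} holds with a fixed $K$ for $|u|\le3$, and for all $u$ when $t=0$. The proof of \eqref{long} uses \eqref{key} only at values that $u$ actually takes. Hence a ground cell with $\max|u|\le3$ has length at most $6K\tau/\delta$. We call such a cell \emph{short}.

In any other ground cell, $u$ has mean zero and crosses the region $2\le|u|\le3$. There $\frac12(u')^2+W_t\ge\sqrt M\,|u'|$. It follows that $(\la+T)\ell\ge\sqrt M$, and so $\ell\ge\frac12M^{1/10}$ for large $M$. We call such a cell \emph{long}. We choose $M$ so large that the two ranges of lengths are separated.

For $t=0$ the bound $\ell_+$ in Proposition \ref{length} does not depend on $M$. So all ground cells are short when $M$ is large. For $t=T$, test with the function on an interval of length $M^{1/6}$ that equals $4$ on the left, equals $-4$ on the right, and is linear on a central interval of width $M^{-1/2}$. Its mean energy is at most $-T/2+CM^{1/3}$, which is negative for large $M$. Short cells have nonnegative energy, so for $t=T$ all ground cells are long.

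Now fix $M$. The number $\la$ is continuous in $t$, and the bounds in Propositions \ref{length} and \ref{compact} are uniform in $t$. As in Proposition \ref{ground}(i), a sequence of ground cells for parameters $t_k\to t$ has a subsequence converging to a ground cell for $t$. Thus the set of $t$ with a short ground cell and the set of $t$ with a long ground cell are closed. They are nonempty and cover $[0,T]$, so they intersect. For $t$ in the intersection, the minimizers are exactly periodic for all large $L$, but their period has no limit.
\end{ex}

\begin{rem}
Example \ref{two} shows that the finite set of periods in Theorem \ref{main} cannot in general be replaced by a single period. For the potential of Example \ref{quartic} with $|m|<1$, the period is determined in \cite{CO} when $\ep$ is small. Whether the optimal length is unique for all $\ep$ remains open.
\end{rem}

\end{document}
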